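\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\bf Multivariate normal approximation using characteristic functions\\
and Malliavin calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent\textbf{Abstract:} We give a short proof of the bound of Nourdin,
Peccati and R\'eveillac (2010) on the Wasserstein distance between a vector of
functionals of a Gaussian field and a Gaussian vector with positive definite
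covariance. The proof consists of one identity between conditional expectations,
checked on characteristic functions, followed by the mean value theorem. It needs
no Stein equation, no Hessian, no smoothing and no optimal transport. The bound
is obtained under the original assumptions, with a constant that is never larger.

\medskip
\noindent\textit{Key words:} characteristic functions, Gaussian interpolation,
Malliavin calculus, normal approximation, Wasserstein distance.

\medskip
\noindent\textbf{R\'esum\'e:} Nous donnons une preuve courte de la majoration,
due \`a Nourdin, Peccati et R\'eveillac (2010), de la distance de Wasserstein
entre un vecteur de fonctionnelles d'un champ gaussien et un vecteur gaussien non
d\'eg\'en\'er\'e. Elle repose sur une identit\'e entre esp\'erances
conditionnelles et sur le th\'eor\`eme des accroissements finis.

\medskip
\noindent\textit{Mots cl\'es:} approximation normale, calcul de Malliavin,
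distance de Wasserstein, fonctions caract\'eristiques, interpolation gaussienne.

\medskip
\noindent\textit{ } \par}

\section{Introduction}

Let $Z\sim\mathscr{N}_d(0,C)$, with $C$ positive definite, and let
$F=(F_1,\ldots,F_d)$ be a vector of centered, Malliavin differentiable
functionals of a Gaussian field. Write $\Phi$ for the random matrix with entries
\begin{equation}\label{Phi}
\Phi(j,k)=\langle DF_j,-DL^{-1}F_k\rangle_\HH,\qquad 1\le j,k\le d
\end{equation}
(see Section~\ref{S:prelim} for the notation). Extending a one-dimensional
estimate from \cite{NP09}, Nourdin, Peccati and R\'eveillac
\cite[Theorem 3.5]{NPR} proved the following bound in the Wasserstein distance:
\begin{equation}\label{NPRbound}
d_{\rm W}(F,Z)\le\|C^{-1}\|_{op}\,\|C\|_{op}^{1/2}\,
\sqrt{E\|C-\Phi\|_{H.S.}^2}.
\end{equation}
The purpose of this note is to give a simpler proof of \eqref{NPRbound}.

We know of two earlier routes to this estimate. The first is Stein's method, as
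in \cite{NPR} and \cite[Theorem 6.1.1]{NPbook}. One smooths the test function,
constructs a solution of a second-order Stein equation, bounds the Hessian of
that solution (see \cite{CM,Meckes}), and then integrates by parts. The second
route is due to Ledoux, Nourdin and Peccati
\cite[Propositions 3.1 and 3.4]{LNP}; see also Fathi \cite[Section 3]{Fathi}.
One regularizes the law of $F$, computes its score function along the
Ornstein--Uhlenbeck flow, and applies the estimate of Otto and Villani \cite{OV}
for the speed of this flow in Wasserstein space. A recent variant for Gaussian
convolutions, based on the metric speed of a continuity equation, appears in
\cite[Lemma A.10]{CCLZ}. The second route also reaches Wasserstein distances of
higher order, which we do not consider. Interpolation has been applied directly
to test functions as well (see \cite[Theorem 4.2]{NPsurvey}), but the bound
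obtained there involves their second derivatives.

Our argument is easiest to motivate when $F$ is an independent copy of $Z$. In
that case $bF-aZ$ is independent of $aF+bZ$, for all real $a,b$. Part of this
property survives for a general $F$ independent of $Z$, provided that $Z$ is
replaced in the first combination by $V=\Phi^TC^{-1}Z$:
\begin{equation}\label{key-intro}
E[\,bF-aV\mid aF+bZ\,]=0.
\end{equation}
Now join $F$ to $Z$ by the arc $aF+bZ$, with $a=\sqrt{1-t^2}$, $b=t$ and
$0\le t\le1$. Its velocity is $Z-(b/a)F$. By \eqref{key-intro}, the velocity has
the same conditional mean, given the position, as the vector $Z-V$, \emph{which
does not depend on $t$}. The mean value theorem then gives
$d_{\rm W}(F,Z)\le E\|Z-V\|$, and \eqref{NPRbound} follows by computing a
variance.

Several ingredients are borrowed. The arc is the one in the Maurey--Pisier proof
of Gaussian concentration \cite{Pisier}. Applying Malliavin integration by parts
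to exponentials is an idea of Nualart and Ortiz-Latorre \cite{NOL}. Relation
\eqref{key-intro} is a reformulation of the score formula of Nourdin, Peccati and
Swan (\cite[Lemma 2.9]{NPS1}, see also \cite{NPS2}); these papers and \cite{LNP}
are the closest earlier work. The vector $Z-V$ occurs in \cite{LNP,Fathi} when
$C$ is the identity, and the factor $\|C^{-1}\|_{op}^{1/2}$ that we obtain occurs
in \cite[Lemma 2]{Meckes}. None of these results is used below. Our contribution
is the shorter route: \eqref{key-intro} can be read off characteristic functions,
and it then applies as it stands to the bounded Borel function $\nabla g$, for
any Lipschitz $g$. The test function is thus differentiated only once and is
never approximated. There is no equation to solve, no score or transport estimate
to establish, and no reduction to the identity covariance.

Section~\ref{S:prelim} lists the textbook facts that we need.
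Section~\ref{S:main} contains the proof. In Section~\ref{S:appl} we specialize
the bound to multiple integrals and to Gaussian vectors, and we discuss the
sharpness of the constant.

\section{Preliminaries and notation}\label{S:prelim}

Vectors of $\R^d$ are columns, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
are the Euclidean inner product and norm. For a $d\times d$ matrix $A$, we set
$\|A\|_{op}=\sup_{\|x\|=1}\|Ax\|$ and $\|A\|_{H.S.}^2=\sum_{j,k}A(j,k)^2$.

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space
$\HH$. We denote by $D$ the Malliavin derivative, with domain $\mathbb{D}^{1,2}$,
and by $\delta$ its adjoint. The Ornstein--Uhlenbeck generator is $L=-\delta D$,
and $L^{-1}$ is its inverse on centered variables, which acts as multiplication
by $-1/q$ on the $q$th Wiener chaos. We use four standard facts. The first two
can be found in \cite[Chapter 1]{Nualart}.

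\medskip
\noindent i) \underline{Chain rule.} If $F_1,\ldots,F_d\in\mathbb{D}^{1,2}$ and
$\varphi$ is $\mathscr{C}^1$ with bounded partial derivatives, then
$\varphi(F)\in\mathbb{D}^{1,2}$ and $D\varphi(F)=\sum_j\partial_j\varphi(F)DF_j$.

\medskip
\noindent ii) \underline{Duality.} If $G,H\in\mathbb{D}^{1,2}$ and $E[G]=0$, then
$G=\delta(-DL^{-1}G)$, and hence $E[GH]=E\langle DH,-DL^{-1}G\rangle_\HH$.

\medskip
\noindent iii) \underline{Fourier uniqueness.} If $U$ is integrable and
$E[Ue^{\ii\langle\xi,Y\rangle}]=0$ for all $\xi\in\R^d$, then $E[U\mid Y]=0$.
(The finite signed measure $B\mapsto E[U\mathbf{1}_B(Y)]$ is determined by its
Fourier transform.)

\medskip
\noindent iv) \underline{Rademacher's theorem} \cite[Section 3.1]{EG}. A
$1$-Lipschitz function $g:\R^d\to\R$ is differentiable outside a Lebesgue null
set. With the convention $\nabla g=0$ at points of non-differentiability,
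$\nabla g$ is Borel and $\|\nabla g\|\le1$.

\section{Conditional expectations and Gaussian vectors}\label{S:main}

\begin{definition}
For integrable random vectors $F$ and $Z$ in $\R^d$, the \emph{Wasserstein
distance} $d_{\rm W}(F,Z)$ is the supremum of $|E[g(F)]-E[g(Z)]|$ over all
$1$-Lipschitz functions $g:\R^d\to\R$.
\end{definition}

Throughout this section, $d\ge1$, the matrix $C$ is symmetric positive definite,
$Z\sim\mathscr{N}_d(0,C)$, and $F=(F_1,\ldots,F_d)$ satisfies
$F_j\in\mathbb{D}^{1,2}$ and $E[F_j]=0$ for all $j$. Since $d_{\rm W}$ depends
only on the two laws, we take $Z$ independent of $X$. The matrix $\Phi$ of
\eqref{Phi} is integrable by the Cauchy--Schwarz inequality. By independence, so
is the vector
\[
V=\Phi^TC^{-1}Z.
\]

\begin{lemma}\label{L:key}
Let $a,b\in\R$ and $Y=aF+bZ$. Then $b\,E[F\mid Y]=a\,E[V\mid Y]$.
\end{lemma}

\begin{proof}
For every $\xi\in\R^d$,
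\begin{equation}\label{char}
E\big[Fe^{\ii\langle\xi,F\rangle}\big]
=\ii\,E\big[e^{\ii\langle\xi,F\rangle}\Phi^T\big]\xi,
\qquad
E\big[Ze^{\ii\langle\xi,Z\rangle}\big]
=\ii\,E\big[e^{\ii\langle\xi,Z\rangle}\big]C\xi.
\end{equation}
The $k$th coordinate of the first formula is ii), with $G=F_k$ and $H$ the real
or imaginary part of $e^{\ii\langle\xi,F\rangle}$, because
$De^{\ii\langle\xi,F\rangle}=\ii e^{\ii\langle\xi,F\rangle}\sum_j\xi_jDF_j$
by i). The second is obtained by differentiating
$E[e^{\ii\langle\xi,Z\rangle}]=e^{-\langle\xi,C\xi\rangle/2}$. By independence
and \eqref{char},
\begin{align*}
E\big[Fe^{\ii\langle\xi,Y\rangle}\big]
&=E\big[Fe^{\ii a\langle\xi,F\rangle}\big]\,E\big[e^{\ii b\langle\xi,Z\rangle}\big]
=a\,w,\\
E\big[Ve^{\ii\langle\xi,Y\rangle}\big]
&=E\big[e^{\ii a\langle\xi,F\rangle}\Phi^T\big]\,C^{-1}
E\big[Ze^{\ii b\langle\xi,Z\rangle}\big]=b\,w,
\end{align*}
with the same vector $w=\ii\,E[e^{\ii b\langle\xi,Z\rangle}]\,
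E[e^{\ii a\langle\xi,F\rangle}\Phi^T]\,\xi$. Hence
$E[(bF-aV)e^{\ii\langle\xi,Y\rangle}]=0$ for all $\xi$, and iii) applies to each
coordinate.
\end{proof}

The next statement contains \eqref{NPRbound}. Its last term is allowed to be
infinite.

\begin{theorem}\label{T:main}
Under the above assumptions,
\begin{align}
d_{\rm W}(F,Z)&\le E\|Z-V\|\label{b1}\\
&\le\|C^{-1}\|_{op}^{1/2}\,E\|C-\Phi\|_{H.S.}\label{b2}\\
&\le\|C^{-1}\|_{op}\,\|C\|_{op}^{1/2}
\sqrt{\sum_{j,k=1}^dE\big[(C(j,k)-\langle DF_j,-DL^{-1}F_k\rangle_\HH)^2\big]}.
\label{b3}
\end{align}
\end{theorem}

\begin{proof}
Let $g$ be $1$-Lipschitz. The function
\[
\psi(t)=E[g(Y_t)],\qquad Y_t=\sqrt{1-t^2}\,F+tZ,
\]
is continuous on $[0,1]$. Fix $t\in(0,1)$. The vector $Y_t$ has a density, since
$tZ$ has one and is independent of $F$. By iv), $g$ is therefore almost surely
differentiable at $Y_t$. For $s$ near $t$, the quotients
$|g(Y_s)-g(Y_t)|/|s-t|$ are bounded by a constant times $\|F\|+\|Z\|$. Dominated
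convergence and Lemma~\ref{L:key} now give
\[
\psi'(t)=E\Big\langle\nabla g(Y_t),\,Z-\frac{t}{\sqrt{1-t^2}}\,F\Big\rangle
=E\big\langle\nabla g(Y_t),\,Z-V\big\rangle.
\]
By the mean value theorem, $|E[g(Z)]-E[g(F)]|=|\psi(1)-\psi(0)|\le E\|Z-V\|$.
This proves \eqref{b1}.

Next, $Z-V=AC^{-1}Z$ with $A=(C-\Phi)^T$. The vector $C^{-1}Z$ is independent of
$A$ and has covariance $C^{-1}$, so
\[
E\big[\|Z-V\|\bigm|A\big]^2\le E\big[\|Z-V\|^2\bigm|A\big]
={\rm Tr}(AC^{-1}A^T)\le\|C^{-1}\|_{op}\|A\|_{H.S.}^2.
\]
Taking square roots and expectations yields \eqref{b2}. Finally, \eqref{b3}
follows from the Cauchy--Schwarz inequality and
$1\le\|C^{-1}\|_{op}\|C\|_{op}$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[1.] Rademacher's theorem is only a convenience. It is not needed when $g$
is $\mathscr{C}^1$, and by convolution every $1$-Lipschitz function is a uniform
limit of $1$-Lipschitz $\mathscr{C}^1$ functions.
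\item[2.] Malliavin calculus enters only through the first formula in
\eqref{char}. Thus \eqref{b1} and \eqref{b2} hold for every integrable pair
$(F,\Phi)$ that satisfies this formula and is independent of $Z$. The matrix
$\Phi$ need not be symmetric or nonnegative.
\end{itemize}
\end{remark}

\section{Applications}\label{S:appl}

\subsection{Vectors of multiple integrals}

Write $I_q(f)$ for the multiple Wiener--It\^o integral of order $q$ of a
symmetric kernel $f\in\HH^{\odot q}$. We recover \cite[Corollary 3.6]{NPR}, with
the constant of \eqref{b2}.

\begin{corollary}
Let $F_j=I_{q_j}(f_j)$, with $q_j\ge1$ and $f_j\in\HH^{\odot q_j}$ for
$j=1,\ldots,d$, and let $Z\sim\mathscr{N}_d(0,C)$ with $C$ positive definite.
Then
\[
d_{\rm W}(F,Z)\le\|C^{-1}\|_{op}^{1/2}
\sqrt{\sum_{j,k=1}^dE\Big[\Big(C(j,k)-\frac1{q_k}
\langle DF_j,DF_k\rangle_\HH\Big)^2\Big]}.
\]
\end{corollary}

\begin{proof}
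Here $\Phi(j,k)=q_k^{-1}\langle DF_j,DF_k\rangle_\HH$. Apply \eqref{b2} and the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Gaussian vectors and sharpness of the constant}

The following is the corresponding form of \cite[Corollary 4.4]{NPR}.

\begin{corollary}\label{C:gauss}
Let $F\sim\mathscr{N}_d(0,K)$ and $Z\sim\mathscr{N}_d(0,C)$, where $C$ is
positive definite and $K$ may be singular. Then
$d_{\rm W}(F,Z)\le\|C^{-1}\|_{op}^{1/2}\|C-K\|_{H.S.}$.
\end{corollary}

\begin{proof}
Realize $F_j$ as $X(h_j)$, where $h_1,\ldots,h_d\in\HH=\R^d$ have Gram matrix
$K$. Then $\Phi=K$, and \eqref{b2} applies.
\end{proof}

Two choices of $K$ show that \eqref{b2} leaves little room for improvement.

First, let $\lambda$ be the smallest eigenvalue of $C$, with unit eigenvector
$u$, and take $K=C-\lambda uu^T$. Then $\langle u,F\rangle=0$ almost surely, so
the test function $|\langle u,\cdot\rangle|$ gives
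$d_{\rm W}(F,Z)\ge\sqrt{2\lambda/\pi}$. The right-hand side of \eqref{b2} equals
$\sqrt\lambda$. For every $C$, the constant $\|C^{-1}\|_{op}^{1/2}$ is therefore
optimal up to a factor $\sqrt{2/\pi}$.

Second, take $C={\bf I}_d$ and $K=0$. Then $d_{\rm W}(F,Z)=E\|Z\|$, so
\eqref{b1} is an equality, while the right-hand side of \eqref{b2} is $\sqrt d$.
Since $E\|Z\|/\sqrt d\to1$ as $d\to\infty$, no dimension-free factor smaller than
$1$ can be inserted in \eqref{b2}. This includes the factor $\sqrt{2/\pi}$ that
would follow from Lemma 2(4) of \cite{Meckes} as stated in its arXiv version.

\end{document}
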